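# Von Neumann's Approach to Thermalization at Finite Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In von Neumann's approach to thermalization, the eigenvectors of the Hamiltonian are typically oriented relative to those of the observables. We determine how long the least favorable initial state can then stay out of equilibrium. Over any time span $T$, its mean squared deviation from the microcanonical value is at most of order $[N(T)+\ln D]/D$. Here $D$ is the dimension of the energy shell and $N(T)$ is the largest number of levels within an energy range $h/T$. The observable and the spectrum are arbitrary, no condition on energy gaps is needed, and the order is optimal. The result extends to exponentially many observables at once, to nonlinear functions of the state, and to any Hamiltonian after a weak random perturbation.

---

An isolated macroscopic system reaches equilibrium however it was prepared, and it does so within a time one can wait for. Von Neumann's quantum ergodic theorem [1,2] addresses the first half of this statement. Reimann [3] freed it from its restrictions on the observables, and his theorem is our point of departure. It requires all energy gaps to be different, and it gives no bound on the time needed. Gap degeneracies can be admitted to some extent [4,5], but counting gaps leads to times that grow with the Hilbert space dimension [5].

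Much shorter times are known when the initial state is fixed before the eigenvectors are drawn [6,7], or for most states of an ensemble [8]. Such results leave open whether every system still has some slow initial states. The closest result for *all* initial states is due to Goldstein, Hara, and Tasaki [9]. It concerns a single projector of small relative rank and a limited range of times. Here we treat all initial states, arbitrary observables, arbitrary spectra, and all time spans, and we obtain matching upper and lower bounds.

As in Ref. [3], we work in an energy shell $\mathcal H$ of dimension $D\ge2$. For $f$ degrees of freedom, $D$ is exponentially large in $f$. Let $H$ have eigenvalues $E_n$ and eigenvectors $|n\rangle$. The states $\rho(t)$ evolve under $H_U=UHU^\dagger$, where $U$ is a Haar distributed unitary on $\mathcal H$. We write $\mu_U$ for its measure and $\mathbb E$ for the corresponding average. Expectation values are $\langle A\rangle_\rho=\mathrm{Tr}\{\rho A\}$ and $\langle A\rangle_{\rm mc}=\mathrm{Tr}\{A\}/D$.

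Let $\mathcal A$ be any fixed family of observables on $\mathcal H$, which need not commute. Units are chosen so that the eigenvalues of each $A\in\mathcal A$ span a range $\Delta_A\le1$. The distance of a state from equilibrium is

$$\sigma(\rho):=\sup_{A\in\mathcal A}\,\bigl|\langle A\rangle_\rho-\langle A\rangle_{\rm mc}\bigr| ,\tag{1}$$

and the quantity of interest is

$$W(T):=\sup_{\rho(0)}\ \frac1T\int_0^T\sigma^2(\rho(t))\,dt .\tag{2}$$

The initial state in (2) may be pure or mixed and may be chosen with full knowledge of $U$. The observable may be chosen anew at each instant.

Two quantities control $W(T)$. The first is $N(T)$, the largest number of levels, counted with multiplicity, in any interval $[E,E+h/T)$, where $h=2\pi\hbar$. The second is $\sigma_0^2$, the average of $\sigma^2$ over uniformly distributed pure states.

Our first main result is that, for any $u>0$,

$$\mu_U\!\left(W(T)\le16\,\sigma_0^2+C\,\frac{N(T)+\ln D+u}{D}\ \text{ for all }T>0\right)\ge1-e^{-u},\tag{3}$$

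where $C=4\times10^7$ is a constant that we have not optimized. All derivations are given in the Supplemental Material below.

The static term $\sigma_0^2$ is usually negligible. For a family of $M$ observables,

$$\sigma_0^2\le96\,\ln(2M)/D ,\tag{4}$$

so $M$ may be exponentially large in $D$. If $\mathcal A$ consists of all observables $0\le A\le1$ of a subsystem of dimension $d_S$, restricted to the shell, then $\sigma$ is the trace distance between the reduced states. In that case $\sigma_0^2\le d_S^2/(4D)$, as in canonical typicality [10].

For $T\to\infty$, $N(T)$ becomes the largest degeneracy of $H$. With a single observable and nondegenerate levels, (3) then gives an error of order $(\ln D+u)/D$. This is the order found in Ref. [3], with a smaller constant there. The gap condition has disappeared, however, so that even an equidistant spectrum is covered.

To read off the time scale, we assume as in Ref. [9] that the density of states is at most $D/k_B\Theta$, where $\Theta$ is the temperature. Precisely, suppose that

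$$N(T)\le D\,\tau_B/T+\nu ,\qquad \tau_B:=h/k_B\Theta ,\tag{5}$$

where $\nu$ allows for the discreteness of the levels. Then (3), (4), and Markov's inequality imply

$$\bigl|\{t\in[0,T]:\ \sigma(\rho(t))\ge\epsilon\}\bigr|\le2C\,\tau_B/\epsilon^2\tag{6}$$

for every initial state and every $T\le\tau_BD/[\nu+\ln(2MD)+u]$. If $\nu$, $\ln M$, and $u$ are at most $\sqrt D$, such a $T$ may still be exponentially large in $f$. The *total* time spent out of equilibrium during this period, including all revivals, is thus bounded independently of the system size.

The same proof applies to the probability of finding the system in a given subspace with projector $P$. Outside a set of $U$'s of measure $e^{-u}$,

$$\frac1T\int_0^T\langle P\rangle_{\rho(t)}\,dt\le8\,\frac{\mathrm{Tr}\,P}{D}+C\,\frac{N(T)+\ln D+u}{D}\tag{7}$$

for all $\rho(0)$ and $T$. This extends the theorem of Ref. [9] to all ranks and all times, at the price of a larger constant.

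Our second main result is that (3) is optimal up to constants. Let $\alpha:=\sup_{A\in\mathcal A}\bigl\langle\,|A-\langle A\rangle_{\rm mc}|\,\bigr\rangle_{\rm mc}$. For every spectrum and every $T$,

$$\mathbb E\,W(T)\ge\max\left\{\sigma_0^2,\ c\,\alpha^2\,\frac{N(T)+\ln D}{D}\right\}\tag{8}$$

with a universal constant $c>0$. Moreover, $\sqrt{W(T)}$ fluctuates with $U$ only by an amount of order $D^{-1/2}$.

The number $\alpha$ is of order one if $\mathcal A$ contains, for instance, a projector of rank near $D/2$. Whenever $\alpha$ is of order one, (3) and (8) show that $W(T)$ is typically of the order of

$$\sigma_0^2+[N(T)+\ln D]/D .$$

Provided $\sigma_0\ll1$, all initial states therefore thermalize within the time $T$ if and only if no energy range $h/T$ holds a sizable fraction of the levels.

The method is not confined to expectation values. Let $g$ be a real function of normalized vectors with $|g(\phi)-g(\phi')|\le\eta\|\phi-\phi'\|$, and let $\langle g\rangle$ be its uniform average. Our third main result is that, outside a set of $U$'s of measure $e^{-u}$,

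$$\frac1T\int_0^T\bigl[g(\psi(t))-\langle g\rangle\bigr]^2dt\le\frac{C\eta^2}{D}\left[N(T)\ln\frac{eD}{N(T)}+\ln D+u\right]\tag{9}$$

for all pure initial states and all $T$. Levy's lemma says that $g$ is close to $\langle g\rangle$ for most states. Equation (9) says that this holds at most times along *every* trajectory. One example is the entanglement entropy of a subsystem, for which $\eta$ is of order $\ln d_S$ [11]. We do not know whether the logarithm multiplying $N(T)$ is necessary.

The Boltzmann time $\tau_B$ is far shorter than most observed relaxation times [7,9], and few-body observables are untypical unless the shell is extremely narrow [12]. It is therefore desirable to assume randomness only among nearby levels. Following Refs. [13,14], we divide the spectrum of an arbitrary $H$ into $B$ shells by means of disjoint energy intervals of width at most $\delta$. The shells have projectors $\Pi_b$ and dimensions $D_b$, and $d:=\min_bD_b$. Now $U$ is the direct sum of independent Haar unitaries on the shells, so that $\|H_U-H\|\le\delta$.

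The populations of the shells are conserved, and (1) is replaced by

$$\sigma(\rho):=\sup_{A\in\mathcal A}\Bigl|\langle A\rangle_\rho-\sum_b\langle\Pi_b\rangle_\rho\,\langle A\rangle_b\Bigr| ,\qquad\langle A\rangle_b:=\frac{\mathrm{Tr}\{\Pi_bA\}}{D_b}.\tag{10}$$

Let $r(T)$ be the largest fraction of the levels of any one shell that lie in an interval $[E,E+h/T)$. Let $\sigma_0^2$ be the maximum over unit vectors $\psi$ of $\mathbb E\,\sigma^2(U\psi)$. Our fourth main result is

$$\mu_U\!\left(W(T)\le16\,\sigma_0^2+C\Bigl[r(T)+\frac{B\ln D+u}{d}\Bigr]\ \text{ for all }T>0\right)\ge1-e^{-u},\tag{11}$$

and (4) holds with $d$ in place of $D$. For $B=1$, this is (3).

For shells of width about $\delta$ with roughly constant level density, $r(T)$ is of order $h/(\delta T)$ until the discreteness of the levels matters. Hence a perturbation of norm at most $\delta$ makes every initial state thermalize within a time of order $h/\delta$. This scale is optimal in general, since an observable that commutes with $H$ obeys $|d\langle A\rangle/dt|\le\delta/\hbar$. In Ref. [14], by comparison, the initial state is fixed before $U$ is drawn. As there, $H_U$ need not be a few-body operator.

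The derivation combines measure concentration with a discretization of the initial states, as in proofs of Dvoretzky's theorem [15]. A direct union bound fails because there are too many states. The remedy is that a state spread over many energy windows has a very stable time average, whereas states confined to few windows are few. A general state contains components of all these kinds, and adding their errors would cost logarithmic factors. Instead, we slightly displace $U$ for each component, using an infimum-convolution inequality [16]. The effects of these displacements occur at different frequencies and add only in quadrature.

In conclusion, the typicality assumption of von Neumann and Reimann yields a complete finite-time statement without any hypothesis on energy gaps. The worst-case deviation from equilibrium is governed by the number of levels that cannot be resolved in the available time. The sharp constant, and the corresponding statement for Hamiltonians with only local randomness, are not settled here.

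---

# Supplemental Material

## I. Setting and two tools

We set $\hbar=1$ and treat general $B$ in Secs. I–IV. For $B=1$, one has $d=D$ and $r=N/D$.

Let $\mathcal G$ be the product of the unitary groups of the shells, and put $\psi_t:=e^{-iHt}\psi$. Since $e^{-iH_Ut}U\psi=U\psi_t$, the pure trajectories of $H_U$ are exactly the curves $U\psi_t$. An overbar denotes the average over $t\in[0,T]$. For a function $g$ on the unit sphere, let $\langle g\rangle:=\max_\psi\mathbb E\,g(U\psi)$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, we define

$$\|X\|_*^2:=\sum_bD_b\|X\Pi_b\|_2^2 .$$

This norm is invariant under left and right multiplication by $\mathcal G$.

*Infimum convolution.* Haar measure on $U(n)$ satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(f^2)\le(12/n)\,\mathbb E|\nabla f|^2$ in the Hilbert–Schmidt metric [17]. On a compact Riemannian manifold, the inequality $\mathrm{Ent}(f^2)\le2\,\mathbb E|\nabla f|^2$ implies

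$$\mathbb E\exp\min_{V'}\{f(V')+\mathrm{dist}(V,V')^2/2\}\le\exp\mathbb Ef$$

for continuous $f$ [18]. Logarithmic Sobolev inequalities pass to products, and the geodesic distance dominates the Hilbert–Schmidt distance.

Now let $\mathcal G'\subset\mathcal G$ be a product, over some of the shells, of the unitary groups of subspaces of dimensions $n_b\ge D_b/2$. Rescale the metric of each factor by $(n_b/6)^{1/2}$. For $V$ Haar distributed on $\mathcal G'$ and continuous $f$ with mean zero, we obtain

$$\mathbb E\exp\min_{V'\in\mathcal G'}\Bigl\{f(V')+\sum_b\frac{n_b}{12}\|(V-V')\Pi_b\|_2^2\Bigr\}\le1 .\tag{S1}$$

The sum is at least $\|V-V'\|_*^2/24$. Applying (S1) to $f/(24\kappa)$ and using Markov's inequality gives, for $\kappa,\ell>0$,

$$\mathrm{Prob}\Bigl(\min_{V'\in\mathcal G'}\{f(V')+\kappa\|V-V'\|_*^2\}>24\kappa\ell\Bigr)\le e^{-\ell}.\tag{S2}$$

*Time averages.* Fix $T$ with $r:=r(T)\le1/2$, and note that $r\ge1/d$. Cut the energy axis into half-open windows of length $2\pi/T$. A *cell* $j$ is a nonempty set consisting of all levels that lie in one given window and one given shell $b(j)$. Its projector $P_j$ has rank at most $rD_{b(j)}$.

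There are at most $D$ cells. A window contains at most two of them, since otherwise it would contain an entire shell and $r$ would equal 1. For every operator $X$ and vector $x$, the following large-sieve-type inequality [19] holds:

$$\overline{\|Xx_t\|^2}\le15\sum_j\|P_jx\|^2\,\|XP_j\|_2^2 .\tag{S3}$$

To prove it, let $K(t):=(\pi^2/4T)(\sin z/z)^2$ with $z=\pi(t-T/2)/T$. This function is nonnegative, is at least $1/T$ on $[0,T]$, and has integral $\pi^2/4$. Its Fourier transform vanishes for $|\omega|\ge2\pi/T$.

Hence only equal or adjacent windows contribute cross terms to $\int K(t)\|Xx_t\|^2dt$. Let $Z_i$ be the sum of $|\langle n|x\rangle|\,\|X|n\rangle\|$ over the levels in window $i$. Then

$$\overline{\|Xx_t\|^2}\le\frac{\pi^2}4\sum_{|i-i'|\le1}Z_iZ_{i'}\le\frac{3\pi^2}4\sum_iZ_i^2 .$$

By the Cauchy–Schwarz inequality, $Z_i^2\le2\sum_j\|P_jx\|^2\|XP_j\|_2^2$, where $j$ runs over the cells in window $i$. Since $3\pi^2/2<15$, (S3) follows.

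## II. Discretization of the initial states

Fix $0<\varepsilon\le1/40$ and put $\lambda_s:=4^{-s}/d$ for $s=0,1,2,\dots$. To each unit vector $\psi$ we assign a nearby unit vector $x$ and a code describing $x$.

*Stages.* Let $q_b:=\max\{\|\Pi_b\psi\|^2,1/B\}$, so that $q_b\le1$ and $\sum_bq_b\le2$. Let $s_b$ be the largest $s$ with $\lambda_sD_b\ge2rq_b$. It exists because $\lambda_0D_b\ge1\ge2rq_b$, and it satisfies

$$2rq_b\le\lambda_{s_b}D_b<8rq_b .\tag{S4}$$

A cell $j$ of shell $b$ is called *heavy* if $\|P_j\psi\|^2>\lambda_{s_b}D_b$. It is then assigned to the unique stage $s<s_b$ with

$$\lambda_{s+1}D_b<\|P_j\psi\|^2\le\lambda_sD_b .$$

All other cells of shell $b$ are assigned to stage $s_b$. By (S4), a shell has at most $1/(2r)$ heavy cells. *The heavy cells of shell $b$ therefore span at most $D_b/2$ dimensions.*

Let $S:=\max_bs_b$, and let $Q_s$ project onto the cells of stage $s$. Let $k_s$ be the number of heavy cells of that stage, and put

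$$m_s:=\sum_{j\text{ heavy, of stage }s}rD_{b(j)}+\sum_{b:\,s_b=s}D_b .$$

A heavy cell of stage $s$ obeys $\lambda_sD_{b(j)}<4\|P_j\psi\|^2$. Together with (S4), this gives

$$\mathrm{rank}\,Q_s\le m_s,\qquad\|Q_s\psi\|^2\le\frac{\lambda_sm_s}r,\qquad\sum_s\lambda_sm_s\le20r,\qquad\sum_s\lambda_sk_s\le\frac4d .\tag{S5}$$

*Rounding.* For each level $n$ of stage $s$, round the real and imaginary parts of $\langle n|\psi\rangle$ toward zero to multiples of $\zeta_s:=\varepsilon(\lambda_s/2r)^{1/2}$. Call the resulting vector $y$, and put $x:=y/\|y\|$. By (S5),

$$\|\psi-y\|^2\le\sum_s2m_s\zeta_s^2\le20\varepsilon^2 .$$

Consequently $\|y\|^2\ge3/4$ and

$$\|\psi-x\|\le2\|\psi-y\|\le9\varepsilon<1/4 .\tag{S6}$$

Every cell of stage $s$ satisfies $\|P_jx\|^2\le\frac43\lambda_sD_{b(j)}$. Thus (S3) yields

$$\overline{\|Xx_t\|^2}\le20\sum_s\lambda_s\|XQ_s\|_*^2 .\tag{S7}$$

*Codes.* The code of $\psi$ begins with a header listing $s_b$ and $\|\Pi_by\|^2$ for all $b$. It continues with one entry for each $s=0,\dots,S$, consisting of the set of heavy cells of stage $s$ and the vector $Q_sy$.

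The *$s$-prefix* is the header together with the entries $0,\dots,s$. It determines $Q_i$, $m_i$, $k_i$, and $Q_ix$ for all $i\le s$. It also determines all the norms $\|\Pi_bx\|$.

We now count codes. From (S4) and $rd\ge1$ we get $4^{s_b}\le D^2/2$, so $s_b$ takes at most $D$ values. The number $\|\Pi_by\|^2/\zeta_{s_b}^2$ is an integer between $0$ and $D/\varepsilon^2$. There are thus at most $(2D^2/\varepsilon^2)^B$ headers.

By (S5), $Q_sy/\zeta_s$ is an integer vector in at most $2m_s$ real dimensions, with squared length at most $2m_s/\varepsilon^2$. The number of such vectors is at most

$$e^{2m_s}\Bigl(\sum_{l\in\mathbb Z}e^{-\varepsilon^2l^2}\Bigr)^{2m_s}\le\bigl[e(1+\sqrt\pi/\varepsilon)\bigr]^{2m_s}\le(8/\varepsilon)^{2m_s}.$$

The sum of $D^{-k}$ over all sets of cells, where $k$ is the size of the set, is at most $(1+1/D)^D\le e$. Assign to each $s$-prefix the number

$$\ell_s:=u+B\ln(2D^2/\varepsilon^2)+\sum_{i=0}^s\bigl[2m_i\ln(8/\varepsilon)+k_i\ln D+2\bigr].$$

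Summing entry by entry, the total of $e^{-\ell_s}$ over all $s$-prefixes is at most $e^{-u-s-1}$. Therefore

$$\sum_{s\ge0}\ \sum_{s\text{-prefixes}}e^{-\ell_s}\le e^{-u}.\tag{S8}$$

Finally, (S5) and $\sum_{s\ge i}\lambda_s=\frac43\lambda_i$ imply, for every code,

$$\sum_{s=0}^S\lambda_s\ell_s\le\frac43R,\qquad R:=40r\ln\frac8\varepsilon+\frac{u+B\ln(2D^2/\varepsilon^2)+4\ln D+3}d .\tag{S9}$$

## III. The main estimate

Let $F\ge0$ be a function on the unit sphere with Lipschitz constant $\eta$. We show that, outside a set of $U$'s of measure $e^{-u}$, all vectors $x$ from Sec. II satisfy

$$\overline{F^2(Ux_t)}\le2\langle F^2\rangle+5120\,\eta^2R .\tag{S10}$$

By scaling, we may take $\eta=1$.

*Partial averages.* Fix a code. Let $\mathcal G_s$ be the subgroup of $\mathcal G$ that acts as the identity on the range of $Q_{\le s}:=Q_0+\dots+Q_s$. Thus

$$\mathcal G=\mathcal G_{-1}\supset\mathcal G_0\supset\dots\supset\mathcal G_S=\{1\}.$$

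In a shell with $s_b>s$, only heavy cells are held fixed by $\mathcal G_s$. Hence (S2) applies to each $\mathcal G_s$ with $s<S$. Define

$$\Gamma_s(U):=\int_{\mathcal G_s}dV\ \overline{F^2(UVx_t)} .$$

The function $\Gamma_{-1}$ is a constant not exceeding $\langle F^2\rangle$, and $\Gamma_S(U)=\overline{F^2(Ux_t)}$. The average of $\Gamma_s(UV)$ over $V\in\mathcal G_{s-1}$ is $\Gamma_{s-1}(U)$.

The essential observation is that *$\Gamma_s$ is determined by the $s$-prefix*. Indeed, at each fixed time,

$$Vx_t=e^{-iHt}Q_{\le s}x+V(1-Q_{\le s})x_t .$$

The first term is known from the prefix. The distribution of the second depends only on the norms $\|\Pi_b(1-Q_{\le s})x\|$, which are known from the prefix as well.

*Displacing $U$.* Put

$$\xi_s(U,U'):=\min_{V\in\mathcal G_s}\|U-U'V\|_* .$$

This distance is unchanged when either argument is multiplied from the right by an element of $\mathcal G_s$. It satisfies $\xi_s(U,U')\ge\|(U-U')Q_s\|_*$. Let $\Psi_{-1}:=\Gamma_{-1}$, and for $s\ge0$ let

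$$\Psi_s(U):=\min_{U'\in\mathcal G}\Bigl\{\Gamma_s(U')+20\sum_{i=0}^s\lambda_i\,\xi_i^2(U,U')+20\lambda_s\,\xi_s^2(U,U')\Bigr\}.\tag{S11}$$

The function $\Psi_s$ is continuous, is invariant under right multiplication by $\mathcal G_s$, and is determined by the $s$-prefix. We claim that, for each $s$-prefix,

$$\mu_U\bigl(\Psi_s(U)>\Psi_{s-1}(U)+1920\,\lambda_s\ell_s\bigr)\le e^{-\ell_s}.\tag{S12}$$

It suffices to prove this for $U=U_0V$, with $U_0$ fixed and $V$ Haar distributed on $\mathcal G_{s-1}$.

For $s\ge1$, let $U_0'$ be a minimizer in the definition of $\Psi_{s-1}(U_0)$. By invariance, we may choose it so that

$$\|U_0-U_0'\|_*=\xi_{s-1}(U_0,U_0')=:\xi .$$

For $s=0$, take $U_0'=U_0$ and $\xi=0$.

In (S11) we try $U'=U_0'V'$ with $V'\in\mathcal G_{s-1}$. For $i<s$, we have $\xi_i(U,U')=\xi_i(U_0,U_0')$. Moreover, $\xi_s(U,U')\le\xi+\|V-V'\|_*$, so that

$$40\lambda_s\,\xi_s^2(U,U')\le80\lambda_s\xi^2+80\lambda_s\|V-V'\|_*^2 .$$

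For $s\ge1$, the first term on the right equals $20\lambda_{s-1}\xi^2$, which is exactly the last term in $\Psi_{s-1}(U_0)$. For $s=0$, it vanishes. Hence

$$\Psi_s(U)\le\Psi_{s-1}(U)+\min_{V'\in\mathcal G_{s-1}}\bigl\{\Gamma_s(U_0'V')-\Gamma_{s-1}(U_0')+80\lambda_s\|V-V'\|_*^2\bigr\}.$$

The function $V'\mapsto\Gamma_s(U_0'V')-\Gamma_{s-1}(U_0')$ has mean zero. Thus (S2) with $\kappa=80\lambda_s$ proves (S12).

*Summation.* By (S8), outside a set of measure $e^{-u}$, none of the events in (S12) occurs for any prefix. For every code, (S9) then gives

$$\Psi_S(U)\le\langle F^2\rangle+2560R .$$

Let $U'$ be a minimizer in the definition of $\Psi_S(U)$. The Lipschitz property and (S7) yield

$$\overline{F^2(Ux_t)}\le2\,\overline{F^2(U'x_t)}+2\,\overline{\|(U-U')x_t\|^2}\le2\Gamma_S(U')+40\sum_s\lambda_s\xi_s^2(U,U')\le2\Psi_S(U).$$

This proves (S10).

## IV. Derivation of Eqs. (3), (4), (7), (9), and (11)

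*All time spans at once.* If $r(T)>1/2$, the bounds are trivial, because $\sigma\le1$, $\langle P\rangle_\rho\le1$, and $|g-\langle g\rangle|\le2\eta$.

The nonincreasing function $r(T)$ takes at most $D$ values. Since the energy intervals in its definition are half-open, each value not exceeding $1/2$ is attained at a smallest time $T_0>0$. We apply (S10) at these times, with $u$ replaced by $u+\ln D$.

Any $[0,T]$ with $T\ge T_0$ is covered by at most $2T/T_0$ intervals of length $T_0$, and the state at the beginning of each is an admissible initial state. Passing from $T_0$ to all $T$ with $r(T)=r(T_0)$ therefore costs a factor of 2. With the replacement of $u$, and using $D\ge2$ and $r\ge1/D$, we have

$$R\le231\Bigl[r+\frac{B\ln D+u}d\Bigr]\quad\text{for }\varepsilon=\frac1{40},\tag{S13}$$

$$R\le231\Bigl[r\ln\frac er+\frac{B\ln D+u}d\Bigr]\quad\text{for }\varepsilon=\frac{\sqrt r}{40}.\tag{S14}$$

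*Equations (3) and (11).* Put $\tilde A:=A-\sum_b\langle A\rangle_b\Pi_b$, so that $\|\tilde A\|\le\Delta_A\le1$. The function $F(\phi):=\sigma(\phi)=\sup_A|\langle\phi|\tilde A|\phi\rangle|$ has Lipschitz constant 2, and $\langle F^2\rangle=\sigma_0^2$. Take $\varepsilon=1/40$. On Hermitian operators $X$, consider the seminorm

$$p(X):=\Bigl(\overline{\sup_A\bigl|\mathrm{Tr}\{Ue^{-iHt}Xe^{iHt}U^\dagger\tilde A\}\bigr|^2}\Bigr)^{1/2}.$$

By convexity, its maximum $w=\sqrt{W(T)}$ over density operators is attained at a pure state $\psi$. Let $x$ be the vector assigned to $\psi$. There are unit vectors $\phi,\phi'$ such that

$$|\psi\rangle\langle\psi|-|x\rangle\langle x|=\theta\,\bigl(|\phi\rangle\langle\phi|-|\phi'\rangle\langle\phi'|\bigr),\qquad0\le\theta\le\|\psi-x\|<\tfrac14 .$$

Thus $w\le p(|x\rangle\langle x|)+w/2$, and (S10) gives $W(T)\le8\sigma_0^2+81920R$. Including the factor of 2 for general $T$, and using (S13) with $163840\times231<C$, we obtain (11). Equation (3) is the case $B=1$.

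*Equation (7).* Take $B=1$, $\varepsilon=1/40$, and $F(\phi)=\|P\phi\|$. Then $\eta=1$ and $\langle F^2\rangle=\mathrm{Tr}\,P/D$. The map $\psi\mapsto(\overline{\|PU\psi_t\|^2})^{1/2}$ is a seminorm. By (S6), its maximum over unit vectors is at most $4/3$ times its maximum over the $x$. Now (S10), (S13), and the factor of 2 give (7) for pure states. Mixed states follow by linearity.

*Equation (9).* Take $B=1$, $\varepsilon=\sqrt r/40$, and $F=|g-\langle g\rangle|/\eta$. The Poincaré inequality on the sphere $\mathbb S^{2D-1}$ gives $\langle F^2\rangle\le1/D$. By (S6), $F(U\psi_t)\le F(Ux_t)+9\varepsilon$, and so

$$\overline{F^2(U\psi_t)}\le4/D+10240R+r .$$

Together with (S14) and the factor of 2, this proves (9).

*Equation (4).* Let $Y(U)$ have mean zero and satisfy $|Y(U)-Y(U')|\le2\|U-U'\|_2$. Applying (S1) with $\mathcal G'=\mathcal G$ to $f=\lambda Y$ gives, for real $\lambda$,

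$$\mathbb E\,e^{\lambda Y}\le e^{12\lambda^2/d}.\tag{S15}$$

Averaging over a centered Gaussian $\lambda$ of variance $d/48$ yields $\mathbb E\,e^{dY^2/96}\le\sqrt2$. This applies to each of the $M$ functions $Y_A=\langle U\psi|\tilde A|U\psi\rangle$. By Jensen's inequality,

$$\mathbb E\max_AY_A^2\le(96/d)\ln(\sqrt2M),$$

which proves (4) and its version for $B>1$.

For a subsystem and $B=1$, let $X$ be the difference between the reduced states of a uniformly distributed $\phi$ and of the microcanonical ensemble. Expand $X$ in $d_S^2$ orthogonal unitaries $O$, as in Ref. [10]. Then

$$4\sigma^2=\|X\|_1^2\le d_S\|X\|_2^2=\sum_O|\mathrm{Tr}\{OX\}|^2 .$$

Each term has mean at most $1/D$, so $\sigma_0^2\le d_S^2/(4D)$.

## V. Derivation of Eq. (8)

Here $B=1$. For fixed $\psi$ and $t$, the vector $U\psi_t$ is uniformly distributed. Hence $\mathbb EW(T)\ge\sigma_0^2$.

For the other bound, fix $A\in\mathcal A$ with $\alpha_A:=\mathrm{Tr}|\tilde A|/D>0$. Introduce the seminorm

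$$\Phi(X):=\max_{\|\psi\|=1}\Bigl(\overline{\langle\psi_t|X|\psi_t\rangle^2}\Bigr)^{1/2}$$

on Hermitian operators. Then $\sqrt{W(T)}\ge\Phi(U^\dagger\tilde AU)$. Let $P$ project onto $N=N(T)$ levels lying in an interval of length $2\pi/T$. We have

$$\Phi(X)\ge\max_n|\langle n|X|n\rangle| ,\qquad\Phi(X)\ge\|PXP\|/\sqrt{3\pi}.\tag{S16}$$

The first inequality follows by choosing stationary states. For the second, choose $\psi_{T/2}$ in the range of $P$ as an eigenvector of $PXP$ whose eigenvalue has the largest modulus. The expectation value changes at a rate of at most $(2\pi/T)\|PXP\|$. Its modulus is therefore at least

$$\|PXP\|\,\bigl(1-2\pi|t-T/2|/T\bigr).$$

Squaring and integrating over $|t-T/2|\le T/2\pi$ gives the claim.

Next, we compare $\tilde A$ with a Gaussian matrix by convexity, in the spirit of Ref. [20]. Let $G$ belong to the Gaussian unitary ensemble with $\mathbb E|G_{mn}|^2=1$, and put $G_0:=G-\mathrm{Tr}\{G\}/D$.

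The sum of the $k$ largest eigenvalues of $\tilde A$ is concave in $k$. It vanishes at $k=0$ and $k=D$, and its maximum is $\alpha_AD/2$. It is therefore at least $(\alpha_A/2)\min\{k,D-k\}$. The corresponding sum for $G_0$ is at most $\|G_0\|\min\{k,D-k\}$.

Thus the spectrum of $G_0$ is majorized by that of $(2\|G_0\|/\alpha_A)\tilde A$, and is a convex combination of its permutations [21]. Convexity of $\Phi$ and unitary invariance of $G_0$ now give

$$\mathbb E\,\Phi(G_0)\le\frac2{\alpha_A}\,\mathbb E\|G_0\|\ \mathbb E\,\Phi(U^\dagger\tilde AU).\tag{S17}$$

Three elementary Gaussian estimates complete the argument. First, $\mathbb E\|G_0\|\le2\,\mathbb E\|G\|\le c_1\sqrt D$. Second, the off-diagonal entries in one column of $PG_0P$ give $\mathbb E\|PG_0P\|\ge\frac{\sqrt\pi}2\sqrt{N-1}$. Third,

$$\mathbb E\max_n|(G_0)_{nn}|\ge\tfrac12\,\mathbb E\bigl(\max_nG_{nn}-\min_nG_{nn}\bigr)\ge c_2\sqrt{\ln D}.$$

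Inserting these into (S16) and (S17), we find

$$\mathbb E\sqrt{W(T)}\ge c_3\,\alpha_A\sqrt{(N+\ln D)/D},$$

where $c_1,c_2,c_3>0$ are universal. Taking the supremum over $A$ and applying Jensen's inequality proves (8).

Finally, $\sqrt{W(T)}$ is a function of $U$ with Lipschitz constant at most 2. By (S15), its deviation from its mean exceeds $z$ with probability at most $2e^{-Dz^2/48}$. This is the fluctuation bound stated below (8).
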